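\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tb}{\underline{\theta}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bg}[1]{\mathring{#1}}

\title{{\sf Black Hole Perturbations with Backreaction}\\
{\sf The exact reduced Einstein--Maxwell Hamiltonian}\\
{\sf on backgrounds without symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reduced Hamiltonian of Einstein--Maxwell theory was computed by Neuser and Thiemann to second order around the Reissner--Nordstr\"om solution. We construct it exactly, near an arbitrary smooth solution of the constraints on a spherical shell or an asymptotically flat exterior region. The background need not be symmetric, stationary or weak. Every Kerr--Newman black hole is included, through both horizons. The true degrees of freedom are four explicit canonical pairs. The constraints reduce to an elliptic problem on each sphere and finitely many radial ODEs. The Hamiltonian is analytic, so its perturbation series converges. For Reissner--Nordstr\"om its quadratic term is the known master Hamiltonian.
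\end{abstract}

\section{Introduction}

Thiemann's approach to black hole perturbation theory \cite{I} removes the gauge freedom before anything is expanded. Some canonical variables are fixed, the constraints are solved for their conjugates, and the remaining true degrees of freedom $(X,Y)$ evolve under a reduced Hamiltonian $H$. This function is defined only implicitly, and is computed as a power series.

Neuser and Thiemann \cite{III} obtained the second order term for gravity coupled to Maxwell matter. They worked around the Reissner--Nordstr\"om solution in the Gullstrand--Painlev\'e (GP) gauge and recovered the master equations of \cite{Moncrief,Chandra}. They later treated more general gauges \cite{IV} and the third order in vacuum \cite{V}. A related second order formalism is developed in \cite{Lenzi}. All these results are truncations around spherically symmetric backgrounds. They do not show that the series converges, or that the function being expanded exists. Moreover, the GP slices of a charged black hole end at $r=Q^2/2M$, and the even parity potentials have poles in the interior.

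In this paper we remove both the truncation and the symmetry. Near any smooth solution of the constraints on $[r_0,r_1]\times S^2$, asymptotically flat if $r_1=\infty$, we prove the following.
\begin{enumerate}
\item There is a gauge in which the constraints have a unique exact solution for all nearby values of four explicit canonical pairs. Different radii are coupled only through finitely many ODEs.
\item The charged Hawking energy of the outer sphere, which is the ADM energy for $r_1=\infty$, is an analytic function of these pairs. Its perturbation series converges in a Sobolev norm.
\item This function generates the Einstein--Maxwell evolution. On a shell, every nearby spacetime admits the gauge.
\end{enumerate}

The main idea concerns the choice of gauge. Fixing the null expansions of the spheres turns the constraints into elliptic equations on each sphere, but on a general background these can be degenerate. Fixing the conjugate variables instead gives radial evolution equations, which lose angular derivatives. We make the first choice for multipoles $l>l_*$ and the second for $l\le l_*$. For large $l_*$ the elliptic part is coercive on any background. The evolution part is finite dimensional, so it loses nothing. All the gauge conditions commute, so the true variables remain exactly canonical.

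Several ingredients are known. The conformal method gives a non-perturbative reduction \cite{York,FM}, through elliptic equations in three dimensions which couple all radii. Radial forms of the constraints are due to Bartnik \cite{Bartnik} and R\'acz \cite{Racz}. The closest construction of free data is that of Chen and Klainerman \cite{CK}. They solve the vacuum constraints near Schwarzschild by transport and elliptic equations on spheres, with four free scalars that are not constructed as canonical variables. Conditions on the expansions and the normal connection of a sphere, modulo $l\le1$, define the rigid spheres of Gittel, Jezierski and Kijowski \cite{GJK}; the GCM spheres of Klainerman and Szeftel \cite{KS} are similar. Jezierski, Kijowski and Waluk \cite{JKW} related the quadratic part of the Hawking mass to the Hamiltonian of linearised gravity. The use of the boost angle in the canonical structure goes back to \cite{Hayward,Kijowski}. To our knowledge, the mixed gauge and the resulting theorem for arbitrary backgrounds are new.

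Section \ref{s2} writes the Hamiltonian theory in variables adapted to spheres. Section \ref{s3} specifies the background and the gauge. Section \ref{s4} contains the reduction and its proofs. In section \ref{s5} we compare with the second order result of \cite{III}.

\section{Hamiltonian Formulation on a Foliation by Spheres}\label{s2}

We use Gaussian units with Newton's constant equal to one. The slice is $I\times S^2$, where $I=[r_0,r_1]$ and $0<r_0<r_1\le\infty$. A prime denotes $\partial_r$. The symbols $\nabla$, $\cdot$ and $|\cdot|$ refer to the unit round metric $\Omega$. We write $\av{\cdot}$ for the average over $S^2$, $*$ for the rotation by $90^\circ$, and ${}^\circ$ for the symmetric tracefree part.

\subsection{ADM variables}

The spatial metric is
\begin{equation}
ds^2=n^2dr^2+a\,\gamma_{AB}(dx^A+b^Adr)(dx^B+b^Bdr),\qquad \det\gamma=\det\Omega .
\end{equation}
Put $B=ab$ and $D=\partial_r-\mathcal L_b$, where $a$ is Lie dragged as a density. The spheres have mean curvature $h/n$ and shear $\sigma/n$, with $ah=a'-\nabla\cdot B$. The extrinsic curvature of the slice splits into its radial component $\kappa$, its mixed component $k_A$, its tangential trace $\tau$ and its tangential tracefree part $\Sigma/n$. We regard $\sigma$ and $\Sigma$ as endomorphisms.

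We display the constraints for $\gamma=\Omega$, where $\sigma=-(\nabla b)^\circ$. Their form for general $\gamma$ follows by covariance. All Hodge and multipole decompositions are taken with respect to $\Omega$, whatever $\gamma$ is.

Let $(e,\mathcal E)$ and $(m,\mathcal B)$ be the radial and angular components of the electric and magnetic flux densities. The two divergence constraints are solved by
\begin{equation}\label{max}
e=Q+\nabla^2\varepsilon,\quad \mathcal E=-\nabla\varepsilon'-*\nabla\eta,\quad
m=Q_m+\nabla^2\mu,\quad \mathcal B=-\nabla\mu'+*\nabla\lambda .
\end{equation}
The four potentials have zero mean. Up to a gauge transformation and the monopole, the vector potential is $-\lambda\,dr+*\nabla\mu$. At fixed charges $Q,Q_m$ the symplectic potential is
\begin{equation}\label{theta0}
\begin{split}
\Theta\simeq{}&\frac12\int dr\av{-a\tau\,\delta n+ak\cdot\delta b+\tfrac a2\Sigma\cdot\delta\gamma-n(\kappa+\tfrac\tau2)\,\delta a}+\Theta_M,\\
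\Theta_M={}&\int dr\av{\nabla\lambda\cdot\nabla\delta\varepsilon+\nabla\eta\cdot\nabla\delta\mu}.
\end{split}
\end{equation}
Here $\simeq$ means equality up to exact forms and terms at the ends of $I$.

With $\vec E,\vec B$ the field vectors, the Hamiltonian, radial and angular constraints are
\begin{align}
c_0={}&\frac{1-\frac12\nabla^2\log a}{a}-\frac{\nabla^2n}{an}-\frac1nD\frac hn-\frac{3h^2}{4n^2}+\kappa\tau+\frac{\tau^2}4\nonumber\\
&-\frac{|k|^2}{a}-\frac{|\sigma|^2+|\Sigma|^2}{2n^2}-\vec E^2-\vec B^2,\\
c_1={}&-\frac{D\tau}{n}+\Big(\kappa-\frac\tau2\Big)\frac hn-\frac{\sigma\cdot\Sigma}{n^2}+\frac{\nabla\cdot k+2k\cdot\nabla\log n}{a}+2(\vec E\times\vec B)_\perp,\\
C_\parallel={}&D(ak)+\nabla\cdot(a\Sigma)-a\nabla(n\kappa)-\frac{an^2}2\nabla\frac\tau n+2*(e\mathcal B-m\mathcal E).
\end{align}

\subsection{Null variables}

We add an arbitrary boost angle $\alpha$ and define
\begin{equation}
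\begin{gathered}
u=\tfrac n2{\rm e}^{\alpha},\qquad v=\tfrac n2{\rm e}^{-\alpha},\qquad
\theta={\rm e}^{-\alpha}\big(\tau+\tfrac hn\big),\qquad \tb={\rm e}^{\alpha}\big(\tau-\tfrac hn\big),\\
\omega=k-\nabla\alpha,\qquad P=n\kappa-\tfrac12n\tau-D\alpha .
\end{gathered}
\end{equation}
Thus $\theta,\tb$ are the null expansions and $\omega$ is the normal connection in the boosted frame. We have $n^2=4uv$, $u\theta+v\tb=n\tau$ and $u\theta-v\tb=h$. The ADM variables together with $\alpha$ correspond one to one to the new variables with $u,v>0$ and
\begin{equation}\label{CK}
C_K:=a'-\nabla\cdot B-a(u\theta-v\tb)=0 .
\end{equation}

Define $C_+=-av(c_0+c_1)$ and $C_-=au(c_0-c_1)$. Using
\[
{\rm e}^{\mp\alpha}(\nabla\mp k)^2{\rm e}^{\pm\alpha}=(\nabla\mp\omega)^2,\qquad
h\nabla\alpha+n\tau\nabla\log n=\theta\nabla u+\tb\nabla v,
\]
one finds
\begin{align}
C_+&=\tfrac a2(D\theta-P\theta)+(\nabla-\omega)^2v-\mathcal Vv+F_+,\label{Cp}\\
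C_-&=\tfrac a2(D\tb+P\tb)-(\nabla+\omega)^2u+\mathcal Vu-F_-,\label{Cm}\\
C_\parallel&=D(a\omega)+\nabla\cdot(a\Sigma)-a(\nabla P+u\nabla\theta+v\nabla\tb)+2*(e\mathcal B-m\mathcal E).\label{Ca}
\end{align}
Here, with $\mathbf E=\mathcal E+eb$ and $\mathbf B=\mathcal B+mb$,
\begin{equation}
\begin{gathered}
\mathcal V=1-\tfrac12\nabla^2\log a+\tfrac34a\theta\tb-\frac{e^2+m^2}{a},\\
F_+=\frac{\frac a2|\Sigma+\sigma|^2+|\mathbf E+*\mathbf B|^2}{4u},\qquad
F_-=\frac{\frac a2|\Sigma-\sigma|^2+|\mathbf E-*\mathbf B|^2}{4v}.
\end{gathered}
\end{equation}
Equations \eqref{Cp} and \eqref{Cm} are the familiar variation formulas for null expansions, see e.g.\ \cite{AMS}.

For the symplectic potential we use $-\tau\delta n=-\theta\delta u-\tb\delta v+h\delta\alpha$. Under the integral, \eqref{CK} gives $ah\,\delta\alpha\simeq\alpha'\delta a-\nabla\alpha\cdot\delta B$. Let $\bg u,\bg v$ be any fixed functions and set
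\begin{equation}
U=a(u-\bg u),\qquad V=a(v-\bg v),\qquad p=P+\bg u\theta+\bg v\tb+\omega\cdot b .
\end{equation}
Then \eqref{theta0} becomes
\begin{equation}\label{theta1}
\Theta\simeq\frac12\int dr\av{U\delta\theta+V\delta\tb+\omega\cdot\delta B+\tfrac a2\Sigma\cdot\delta\gamma-p\,\delta a}+\Theta_M .
\end{equation}
We treat these pairs as independent, subject to the constraints $C=(C_K,C_+,C_-,C_\parallel)$. The Hamiltonian flow of $C_K$ shifts $\alpha$ and leaves the ADM variables unchanged. Reduction by $C_K$ therefore returns the ADM theory.

\section{Background Solution and Gauge Conditions}\label{s3}

\subsection{The background}

The background, marked by a ring, is any smooth solution of the constraints on $I\times S^2$. If $r_1=\infty$ we require asymptotic flatness of some order $\rho\in(\frac12,1)$. This means that in Cartesian coordinates the metric is Euclidean up to $O(r^{-\rho})$, the extrinsic curvature and the Maxwell field are $O(r^{-1-\rho})$, and each derivative gains a factor $r^{-1}$.

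By uniformisation we may choose the angular coordinates so that $\bg\gamma=\Omega$. The uniformising map depends smoothly on the metric \cite{EE}, so smoothness and fall-off are preserved. The boost $\bg\alpha$ may be any smooth function with the same fall-off as the metric, for example zero. We take $\bg u,\bg v$ to be the background values of $u,v$.

The Kerr--Schild slices of Kerr--Newman are examples, for every spin and every $r_0>Q^2/2M$. This range contains both horizons. Slices of dynamical spacetimes are equally allowed, and no sign is assumed for $\theta$ or $\tb$.

\subsection{Gauge and true degrees of freedom}

Write $\omega=\nabla\varphi+*\nabla w$ and $B=\nabla f+*\nabla g$, with potentials of zero mean. A numerical subscript on a field denotes its part of that multipole order. Fix an integer $l_*\ge0$, and let the subscripts $\le$ and $>$ denote the parts with $l\le l_*$ and $l>l_*$. We divide the canonical pairs as follows.
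\begin{center}
\begin{tabular}{llll}
\toprule
pairs & set to background value & solved for & true\\
\midrule
$(\theta,U),(\tb,V)$ & $\theta_>,\ \tb_>,\ U_\le,\ V_\le$ & $U_>,\ V_>,\ \theta_\le,\ \tb_\le$ & \\
$(\gamma,a\Sigma)$ & $\gamma$ & $\Sigma$ & \\
$(f,\varphi)$ & $\varphi$ & $f$ & \\
$(w,g)$ & $g_1$ & $w_1$ & $l\ge2$\\
$(a,p)$ & $a_1,\ p_0$ & $p_1,\ a_0$ & $l\ge2$\\
$(\varepsilon,\lambda),(\mu,\eta)$ & & & $l\ge1$\\
\bottomrule
\end{tabular}
\end{center}
The second column is the gauge, and each of its entries is conjugate to an entry of the third. The true variables are
\[
X=(a_{\ge2},w_{\ge2},\varepsilon,\mu),\qquad Y=(p_{\ge2},g_{\ge2},\lambda,\eta).
\]
They encode the intrinsic geometry of the spheres, the curvature of their normal bundle, the two radial fluxes, and the conjugate momenta.

In the gauge, every pair with a fixed member contributes an exact form to \eqref{theta1}. Hence, whatever the solved variables are,
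\begin{equation}\label{thetared}
\Theta\simeq-\frac12\int dr\av{p_{\ge2}\,\delta a_{\ge2}+\nabla g_{\ge2}\cdot\nabla\delta w_{\ge2}}+\Theta_M .
\end{equation}

Among the solved variables, only
\begin{equation}
y=(\theta_\le,\tb_\le,a_0,w_1)\in\mathbb R^d,\qquad d=2(l_*+1)^2+4,
\end{equation}
occurs in the constraints with a radial derivative. We collect the others in
\[
z=(U_>,V_>,f,\Sigma,p_1).
\]
The value $y(r_0)$ carries the mass and angular momentum inside $r_0$. It takes the place of the integration constants of \cite{III}.

\subsection{Norms}

The fields have the following length dimensions: $2$ for $a,U,V$; $1$ for $B,f,g,e,m,\varepsilon,\mu,Q,Q_m$; $-1$ for $\theta,\tb,P,p,\Sigma,\sigma,b,h$; and $0$ for the rest of the null and Maxwell variables. A prime lowers the dimension by one. We call a quantity \emph{scaled} after division by the corresponding power of $r$.

In scaled variables the constraints contain no explicit $r$. For $r_1=\infty$ the scaled background tends, at the rate $r^{-\rho}$, to that of flat space,
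\begin{equation}\label{flat}
a=r^2,\quad u=v=\tfrac12,\quad \theta=-\tb=\tfrac2r,\quad P=\omega=b=\Sigma=0,
\end{equation}
with vanishing Maxwell field.

Fix an integer $s\ge2$, so that $H^s=H^s(S^2)$ is an algebra. The \emph{free data} are
\[
\phi=(X,Y,y(r_0),Q,Q_m),\qquad X\in C^1(I,H^{s+2}),\quad Y\in C^0(I,H^{s+2}).
\]
The norm $\|\phi-\bg\phi\|$ is the supremum over $I$ of $(r/r_0)^\rho$ times the $H^{s+2}$ norm of the scaled deviation of $(X,X',Y)$, plus the scaled deviations of $y,Q,Q_m$ at $r_0$. For compact $I$ the weight plays no role.

\section{Reduced Phase Space Formulation}\label{s4}

\subsection{Solution of the constraints on one sphere}

Fix $r$ and impose the gauge. The constraints are then a function of the unknowns $(z,y')$ and the parameters $(y,X,X',Y,Q,Q_m)$. Take $U_>,V_>,f\in H^{s+2}$ and $\Sigma\in H^{s+1}$. Every term of \eqref{CK}--\eqref{Ca} then lies in $H^s$. The terms are built from bounded linear maps, products, $\log a$ and division by $a,u,v$. So $C$ is an analytic map into $H^s$.

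Let $\mathsf D(r)$ be its derivative with respect to $(z,y')$ at the background, in scaled variables. We call $l_*$ \emph{admissible} if $\mathsf D(r)$ is invertible for all $r\in I$, with uniformly bounded inverse.

\begin{lemma}\label{lem}
For every background, all sufficiently large $l_*$ are admissible.
\end{lemma}

\begin{proof}
In this proof $U,V,f,\Sigma,p_1,a_0',w_1',\theta',\tb'$ denote variations of the unknowns, and all coefficients are background values. Put $W=(U,V)$. The constants $c$ depend on bounds for finitely many derivatives of the scaled background, and on lower bounds for the scaled $a,u,v$. They do not depend on $r$ or $l_*$.

The linearisation of $C_K=0$ is $a_0'-\nabla^2f=\theta U-\tb V$. Its left side is an isomorphism in $(a_0',f)$, and
\[
|a_0'|+\|f\|_{H^2}\le c\|W\|_{L^2}.
\]

The linearisation of $C_\parallel=0$ has the form
\[
\nabla\cdot(a\Sigma)+a(*\nabla w_1'-\nabla p_1)=T,
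\]
where $T$ is linear in $W$, $a_0'$ and at most two derivatives of $f$. On $S^2$ the divergence is injective on symmetric tracefree tensors. Its range is the orthogonal complement of the six conformal Killing fields. The fields $*\nabla w_1'-\nabla p_1$ are exactly these, and the form $\av{aZ\cdot\tilde Z}$ is positive definite on them. So the left side is an isomorphism in $(\Sigma,p_1,w_1')$, and
\[
\|\Sigma\|_{H^1}+|p_1|+|w_1'|\le c\|W\|_{L^2}.
\]

After these eliminations the linearisations of $2C_\pm/a=0$ read
\begin{equation}\label{princ}
\theta'+2a^{-2}\nabla^2V=T_+,\qquad \tb'-2a^{-2}\nabla^2U=T_- .
\end{equation}
The maps $W\mapsto T_\pm$ have order at most one, and $\|T_\pm\|_{L^2}\le c\|W\|_{H^1}$. Multiply the two equations by $V$ and $U$ respectively and average. The terms with $\theta',\tb'$ drop out, because these have $l\le l_*$ while $U,V$ have $l>l_*$. Integration by parts and the Poincar\'e inequality for $l>l_*$ give
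\begin{equation}\label{coerc}
\|\nabla W\|_{L^2}^2\le c\|W\|_{H^1}\|W\|_{L^2}\le\frac{2c}{l_*+1}\|\nabla W\|_{L^2}^2 .
\end{equation}
For $l_*+1>2c$ we obtain $W=0$, and then all the other variations vanish.

The operator $a^{-2}\nabla^2:H^{s+2}\to H^s$ has index zero. Restricting it to $l>l_*$ and adjoining the unknown $\theta'$ leaves the index unchanged. The terms $T_\pm$ are compact. Thus $\mathsf D(r)$ is injective of index zero, hence invertible.

The same argument applies at the flat values \eqref{flat}. Since $\mathsf D(r)$ is continuous in $r$, and tends to the flat operator when $r_1=\infty$, its inverse is uniformly bounded.
\end{proof}

From now on $l_*$ is admissible. The analytic implicit function theorem solves the constraints on each sphere:
\begin{equation}\label{solved}
z=z_*(r,y,X,X',Y),\qquad y'=F(r,y,X,X',Y).
\end{equation}
We suppress the dependence on the charges. In scaled variables, $z_*$ and $F$ are holomorphic and bounded on a complex ball around the background. Its radius and the bound do not depend on $r$, and the solution is the only one near the background.

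\subsection{Radial integration and reduced Hamiltonian}

Let $R=\sqrt{a_0}$ be the area radius. The charged Hawking energy and the reduced Hamiltonian are
\begin{equation}\label{H}
\mathcal M(r)=\frac R2\Big(1+\frac14\av{a\theta\tb}\Big)+\frac{Q^2+Q_m^2}{2R},\qquad H=\lim_{r\to r_1}\mathcal M(r).
\end{equation}
For $r_1=\infty$ and data that are asymptotically flat as in section \ref{s3}, $H$ is the ADM energy. Indeed, the Hawking masses of large coordinate spheres converge to the ADM mass \cite{FST}, and the terms with $\tau^2$ and the charges tend to zero.

To differentiate \eqref{H}, use $\av{a\theta\tb}'=\av{a(h\theta\tb+\tb D\theta+\theta D\tb)}$ and insert $C_\pm=0$. The terms with $P$ cancel. With $\bar h=\av{ah}/a_0=a_0'/a_0$ the result is
\begin{equation}\label{Mprime}
\begin{split}
\mathcal M'=\frac R4\Big\langle&(\bar h-h)\big(1+\tfrac14a\theta\tb\big)+\frac h2\nabla^2\log a+h\frac{e^2+m^2}{a}-\bar h\frac{Q^2+Q_m^2}{a_0}\\
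&+\theta\big[(\nabla+\omega)^2u+F_-\big]-\tb\big[(\nabla-\omega)^2v+F_+\big]\Big\rangle .
\end{split}
\end{equation}

\begin{theorem}\label{main}
For every background and every admissible $l_*$ there are $\epsilon,c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all free data with $\|\phi-\bg\phi\|<\epsilon$, the constraints have exactly one solution in the gauge near the background. It is given by \eqref{solved}, and is smooth if $X,Y$ are smooth.
\item[(ii)] At fixed charges, the symplectic potential on these solutions is \eqref{thetared}.
\item[(iii)] $H$ is finite and analytic in $\phi$. Its expansion in homogeneous polynomials of $\phi-\bg\phi$ converges:
\begin{equation}
H=\sum_{j\ge0}H_j,\qquad |H_j|\le c\,\big(\|\phi-\bg\phi\|/\epsilon\big)^j .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) was shown in section \ref{s3}.

\emph{The radial equation.} Let $\xi$ be the scaled deviation of $y$ from the background, and let $\iota$ be that of $(X,X',Y,Q,Q_m)$. The ODE in \eqref{solved} becomes
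\begin{equation}\label{ode}
r\xi'=\mathsf M(r)\xi+G(r,\xi,\iota),
\end{equation}
where $\mathsf M(r)$ is a $d\times d$ matrix and $G$ is holomorphic. Uniformly in $r$,
\[
|G|\le c(\|\iota\|+|\xi|^2),\qquad |\partial_\xi G|\le c(\|\iota\|+|\xi|).
\]

For $r_1=\infty$ the matrix $\mathsf M(r)$ converges to its value at the flat solution \eqref{flat}, which we now compute. There the multipoles decouple. The variation $\delta p$ vanishes: for $l=0$ by the gauge, for $l=1$ by $C_\parallel=0$, and for $l\ge2$ because $\iota=0$. Put
\[
\tilde\tau=\tfrac12(\delta\theta+\delta\tb),\qquad \tilde h=\tfrac12(\delta\theta-\delta\tb),\qquad \tilde a=\delta a_0/r^2 .
\]
Then $\delta P=-\tilde\tau$ and $\delta\mathcal V=-3\tilde a-3r\tilde h$. The linearised constraints for $l\le l_*$ give
\[
\tilde\tau'=-\frac2r\tilde\tau,\qquad \tilde h'=-\frac3r\tilde h-\frac{\tilde a}{r^2},\qquad \tilde a'=\tilde h_0,\qquad (r^2\delta w_1)'=0 .
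\]
In the scaled variables $(r\tilde\tau,r\tilde h,\tilde a,\delta w_1)$, the only eigenvalues are $-1$ and $-2$.

Choose $\rho'\in(\rho,1)$. By Gronwall's inequality, the propagator of $r\xi'=\mathsf M\xi$ satisfies $|\Phi(r,\tilde r)|\le c(\tilde r/r)^{\rho'}$ for $r\ge\tilde r$. For compact $I$ this bound is trivial. It follows that
\[
\xi\ \longmapsto\ \Phi(r,r_0)\xi(r_0)+\int_{r_0}^r\Phi(r,\tilde r)\,G(\tilde r,\xi,\iota)\,\frac{d\tilde r}{\tilde r}
\]
is a contraction on a small ball in the norm $\sup(r/r_0)^\rho|\xi|$. This holds for all complex data with $\|\phi-\bg\phi\|$ small. The fixed point is holomorphic in $\phi$. Together with \eqref{solved} this proves existence and uniqueness.

\emph{Regularity.} Suppose $X,Y$ are smooth and $U,V\in H^t$ with $t\ge s+2$. Then $C_K=0$ gives $f\in H^{t+2}$, next $C_\parallel=0$ gives $\Sigma\in H^{t+1}$, and $C_\pm=0$ gives $U,V\in H^{t+1}$. By induction the solution is smooth on each sphere. The linearisation at this solution is injective and, as in Lemma \ref{lem}, has index zero at every Sobolev level. The implicit function theorem at each level, together with \eqref{ode}, gives smoothness in $r$.

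\emph{The Hamiltonian.} For compact $I$, $H=\mathcal M(r_1)$ is holomorphic and bounded. Let $r_1=\infty$. The right side of \eqref{Mprime} is dimensionless, so it is an analytic function of the scaled fields alone.

This function vanishes to second order at \eqref{flat}. The first term is a product of two factors which vanish there. The linear parts of the terms containing $\nabla^2\log a$, $\nabla^2u$, $\nabla^2v$ and $\nabla\cdot\omega$ are divergences and average to zero. All other terms are at least quadratic.

The scaled fields differ from \eqref{flat} by $O(r^{-\rho})$. Hence $|\mathcal M'|\le c\,r^{-2\rho}$ uniformly on the complex ball. Since $2\rho>1$, the limit \eqref{H} is uniform, so $H$ is holomorphic and bounded. Cauchy's estimates give (iii).
\end{proof}

The proof also gives the recursion for the $H_j$. Each order of $(z,y)$ follows from the lower orders by applying $\mathsf D(r)^{-1}$ on each sphere and integrating once against $\Phi$. Insertion into \eqref{Mprime} gives $H_j$ as a finite sum of iterated radial integrals, plus a term at $r_0$. At no order does a derivative of $Y$, or a second derivative of $X$, with respect to $r$ appear.

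\subsection{Equations of motion}

The sphere $r=r_0$ is an open boundary through which radiation can pass. Functional derivatives are therefore taken with variations of compact support in the interior of $I$, at fixed $y(r_0)$. The backreaction on $y(r_0)$ appears as $d$ additional equations.

\begin{theorem}\label{dyn}
For smooth free data as in Theorem \ref{main}, there are a smooth lapse and shift for which the Einstein--Maxwell evolution preserves the gauge and moves $(X,Y)$ along the Hamiltonian vector field of $H$.

A smooth curve of such data, with constant charges, solves the Einstein--Maxwell evolution equations with this lapse and shift if and only if
\begin{enumerate}
\item[(a)] $(X,Y)$ satisfies Hamilton's equations for $H$ and \eqref{thetared}, and
\item[(b)] $y(r_0)$ satisfies the corresponding $d$ components of the evolution equations at $r=r_0$.
\end{enumerate}
\end{theorem}

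\begin{proof}
Let $\pi(r)$ solve $\pi'=-\pi\,\partial_yF$ with $\pi(r_0)=\partial H/\partial y(r_0)$. Consider a compactly supported variation of $(X,Y)$, and let $\delta_{XY}F$ be its direct effect on $F$. The induced $\delta y$ obeys $(\pi\cdot\delta y)'=\pi\cdot\delta_{XY}F$.

Beyond the support, $\delta y$ agrees with a solution $\tilde y$ of the homogeneous linearised ODE on $I$. Since $H$ depends only on the fields near $r_1$, we have $\delta H=\pi(r_0)\cdot\tilde y(r_0)$. The product $\pi\cdot\tilde y$ is constant. Therefore
\begin{equation}\label{dH}
\delta H=\int dr\ \pi\cdot\delta_{XY}F .
\end{equation}

Now let $\mathsf D$ be the derivative of $C$ with respect to $(z,y')$ at the given solution, in unscaled variables. It is invertible. For any variation which respects the gauge, on or off the constraint surface, \eqref{solved} implies
\[
\delta C=\mathsf D(\delta z-\delta z_*,\ \delta y'-\delta F).
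\]
Define multipliers $\nu=(\nu_K,\nu_+,\nu_-,\nu_\parallel)$ on each sphere by
\[
\av{\nu\cdot\mathsf D(\tilde z,\tilde y')}=-\pi\cdot\tilde y'\qquad\text{for all }(\tilde z,\tilde y').
\]

These multipliers are smooth. If $\nu_\pm\in H^t$, the equations conjugate to $\Sigma$, $f$ and $(U_>,V_>)$ give in turn $\nu_\parallel\in H^{t+1}$, $\nu_K\in H^t$ and $\nu_\pm\in H^{t+1}$. Smoothness in $r$ follows from that of $\mathsf D$ and $\pi$.

For compactly supported variations of $X,Y,y,z$, integration by parts and \eqref{dH} give
\begin{equation}\label{key}
\delta\int dr\av{\nu\cdot C}=\int dr\ \pi\cdot(\delta F-\delta y')=\int dr\ \pi\cdot\delta_{XY}F=\delta H ,
\end{equation}
where $\delta H$ involves only $\delta X$ and $\delta Y$.

Let $\mathcal X$ be the Hamiltonian vector field of $\int dr\av{\nu\cdot C}$ with respect to \eqref{theta1}. By section \ref{s2}, it projects to the Einstein--Maxwell evolution, with a lapse and shift that are pointwise linear in $(\nu_\pm,\nu_\parallel)$. In particular it preserves the constraints. By \eqref{key}, the derivative of the generator with respect to each solved variable vanishes. So $\mathcal X$ leaves the conjugate gauge variables fixed. Again by \eqref{key}, its $(X,Y)$ components are those generated by $H$.

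Finally, $\mathcal X$ and the velocity of the given curve both satisfy the linearisation of \eqref{solved}. A solution of this linear system is determined by $(\delta X,\delta Y,\delta y(r_0))$. The two vectors therefore coincide exactly when (a) and (b) hold.
\end{proof}

Wherever the lapse does not vanish, such a curve defines an Einstein--Maxwell spacetime.

For Kerr--Newman with $r_1=\infty$ the background is an equilibrium of $H$. Indeed, a compactly supported variation of $(X,Y)$ produces a linearised solution that vanishes near $r_0$ and has unchanged charges. The Hamiltonian identity underlying the first law \cite{SW} then gives $\delta H=0$. Thus $H_2$ governs the coupled gravitational and electromagnetic perturbations at any spin, and the $H_j$ with $j\ge3$ are their interactions.

\subsection{Attainability of the gauge}

We now show that on a shell the gauge excludes no nearby solution.

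\begin{proposition}
Let $I$ be compact and $l_*$ sufficiently large. Suppose the background slice lies in the interior of a smooth Einstein--Maxwell spacetime. Then every smooth solution which is close enough to it in $C^j$ near the slice, with $j$ depending on $s$, contains a slice that satisfies the gauge and lies in the domain of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Call an embedding of $S^2$ together with a normalised pair of null normals a framed sphere. We take embeddings in $H^{t+2}$ and boost angles in $H^t$, with $t=s+6$. A framed sphere determines $\gamma,a,\theta,\tb,\omega$. The velocity of a family of framed spheres is described by $(u,v,b,P)$.

The rates of change of $a,\theta,\tb,\omega$ are given by $C=0$, and that of $\gamma$ by the definition of $\sigma$. In these relations $\Sigma+\sigma$ and $\Sigma-\sigma$ are $2u$ and $2v$ times the null shears of the sphere. The relations are thus linear in the velocity, and hold for all signs of $u,v$.

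The gauge consists of conditions on a single sphere, $G_1=(\gamma,a_1,\varphi,\theta_>,\tb_>)$, and affine conditions on the velocity, $G_2=(g_1,p_0,U_\le,V_\le)$. We claim that at the background the linear map from the velocity to $G_1'$ and the linear part of $G_2$ is an isomorphism.

Consider an element of its kernel.
\begin{itemize}
\item The equation $\gamma'=0$ determines $b$ from $(u,v)$ up to a conformal Killing field. That field is fixed by $a_1'=g_1=0$, through the positive form $\av{aZ\cdot\tilde Z}$. Hence $\|b\|_{H^1}\le c\|(u,v)\|_{L^2}$.
\item The conditions on $\varphi'$ and $p_0$ then determine $P$ through \eqref{Ca}, with $\|P\|_{L^2}\le c\|(u,v)\|_{L^2}$.
\item What remains is \eqref{princ} for $W=(au,av)$, which has $l>l_*$. By \eqref{coerc}, $W=0$.
\end{itemize}
The same eliminations show that the index is zero, as in Lemma \ref{lem}. This proves the claim.

By the implicit function theorem, in a nearby spacetime the framed spheres close to the background with $G_1=\bg G_1(r)$ form a finite dimensional manifold, depending smoothly on $r$. By the claim, the conditions $G_2=\bg G_2(r)$ select a unique vector field with $r'=1$ on the union of these manifolds. It is close to the background vector field. It therefore has an integral curve over the compact interval $I$, close to the background slice.

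These spheres are smooth. The condition on $\varphi$ is a Poisson equation for the boost angle. Because the embedding is conformal, its mean curvature equation is a Poisson equation with source determined by $\theta,\tb$ and the frame. Used alternately, the two equations gain one derivative at each step. Closeness in $H^t$ implies closeness in the norm of section \ref{s3}.
\end{proof}

\section{Relation to the Second Order Theory}\label{s5}

We now specialise to Reissner--Nordstr\"om with $M>0$ and $Q_m=0$. Choose
\[
\bg a=r^2,\quad \bg\theta=\frac{2\Delta}r,\quad \bg\tb=-\frac2r,\quad \bg v+\Delta\bg u=1,\qquad \Delta=1-\frac{2M}r+\frac{Q^2}{r^2}.
\]
The positive function $\bg u$ selects the slicing. For a multipole $l$ put
\begin{equation}
L=l(l+1),\qquad \ell=\sqrt{L-2},\qquad 2\Lambda=L+\bg{\mathcal V}=\ell^2+\frac{6M}r-\frac{4Q^2}{r^2}.
\end{equation}
The notation of \cite{III} is recovered with $r_s=2M$ and with $2Q$ for their product $g\xi$.

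On this background the equations for $U_>,V_>$ in Lemma \ref{lem} are multiplication by $\Lambda$. On a compact interval, $l_*$ is thus admissible exactly when $\Lambda\ne0$ on $I$ for all $l>l_*$. For $r_0>2Q^2/3M$ one may take $l_*=0$.

For $Q\ne0$ and each $l\ge1$, $\Lambda$ has one positive zero, which tends to $0$ as $l\to\infty$. These zeros are the poles of the even parity potentials of \cite{III}. No single $l_*$ therefore works for all backgrounds. For any given $r_0>0$, however, moving finitely many multipoles into $y$ removes all the poles.

Consider a compactly supported perturbation in one normalised harmonic with $l>l_*$. The right side of \eqref{Mprime} vanishes for spherically symmetric fields, so only first order fields enter $H_2$. Write
\[
a=r^2(1+\psi),\qquad h=\frac2r(1+\zeta),\qquad x=-L\varepsilon-Q\psi ,
\]
and let $p$ now denote its perturbation. To second order, \eqref{Mprime} is
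\begin{equation}\label{M2}
2\mathcal M'=\av{F_++\Delta F_-+|\omega|^2+\frac{x^2+m^2}{r^2}+\zeta\Big(\frac{2Qx}{r^2}-\frac{\ell^2}2\psi\Big)}.
\end{equation}

A function $\chi$ of multipole $l$ satisfies $\nabla\cdot(\nabla\nabla\chi)^\circ=-\frac12\ell^2\nabla\chi$ and $\av{|(\nabla\nabla\chi)^\circ|^2}=\frac12L\ell^2\av{\chi^2}$. The same holds with $*\nabla\chi$ in place of $\nabla\chi$. The linearisations of $C_+-\Delta C_-$, $C_K$ and $C_\parallel$ are then solved by
\begin{equation}
\begin{gathered}
2\Lambda\zeta=\frac{2Qx}{r^2}-\frac{\ell^2}2\psi,\qquad Lf=2r\zeta-r^2\psi',\\
\Sigma=\frac2{\ell^2r^2}\Big[\nabla\,{*\nabla}(r^2w-2Q\mu)'-\nabla\nabla(r^2p+2Q\lambda)\Big]^\circ .
\end{gathered}
\end{equation}

For even and odd parity define the two-component variables
\begin{equation}
\begin{aligned}
\Psi^e&=\frac1{\sqrt L}\Big(-\frac{\ell r\psi}2,\ x\Big),&
\Pi^e&=\sqrt L\Big(\frac{r^2p+2Q\lambda}{\ell r},\ -\lambda\Big),\\
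\Psi^o&=\sqrt L\Big(\frac{r^2w-2Q\mu}{\ell r},\ \mu\Big),&
\Pi^o&=\sqrt L\Big(-\frac{\ell g}{2r},\ \eta-\frac{Qg}{r^2}\Big).
\end{aligned}
\end{equation}
They bring \eqref{thetared} to the form $\int dr\,\Pi\cdot\delta\Psi$. Let $\mathsf E={\rm diag}(1,0)$ and $\mathsf K=\mathsf k\mathsf k^T$ with $\mathsf k=(\ell,2Q/r)^T$. In each parity, substitution into \eqref{M2} gives
\begin{equation}\label{H2}
H_2=\frac12\int dr\left[\frac{|\Pi+\Psi'-\mathsf A\Psi|^2}{4\bg u}+\Delta\frac{|\Pi-\Psi'+\mathsf A\Psi|^2}{4\bg v}+\Psi\cdot\mathsf U\Psi\right].
\end{equation}
The first two terms are $\av{F_+}$ and $\Delta\av{F_-}$, and
\begin{equation}
\begin{aligned}
r\mathsf A^e&=\mathsf E-\frac{\mathsf K}{2\Lambda},& r^2\mathsf U^e&=L\Big(\frac{\mathsf K}{2\Lambda}+1-\mathsf E\Big),\\
r\mathsf A^o&=-\mathsf E,& r^2\mathsf U^o&=\mathsf K+L(1-\mathsf E).
\end{aligned}
\end{equation}

On a compact interval with $r_0>Q^2/2M$ we can use GP slices, for which $1/(4\bg u)=\bg v=(1+\beta)/2$ with $\beta=\sqrt{1-\Delta}$. The shift $\hat\Pi=\Pi-\beta\mathsf A\Psi$ is canonical because $\mathsf A$ is symmetric. After one integration by parts,
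\begin{equation}
H_2=\int dr\Big[\beta\,\hat\Pi\cdot\Psi'+\frac12\big(|\hat\Pi|^2+|\Psi'|^2+\Psi\cdot\mathsf V\Psi\big)\Big],\qquad
\mathsf V=(\Delta\mathsf A)'+\Delta\mathsf A^2+\mathsf U .
\end{equation}
For even parity, $r\mathsf k'=-(1-\mathsf E)\mathsf k$ implies
\[
r^2(\mathsf A'+\mathsf A^2)=\frac{\ell^2+3M/r}{\Lambda^2}\,\mathsf K-\frac{\mathsf E\mathsf K+\mathsf K\mathsf E}{\Lambda}.
\]
The two potentials are therefore
\begin{align}
r^2\mathsf V^o&=\begin{pmatrix}L-\frac{6M}r+\frac{4Q^2}{r^2}&\frac{2\ell Q}r\\[3pt]\frac{2\ell Q}r&L+\frac{4Q^2}{r^2}\end{pmatrix},\\
r^2\mathsf V^e&=W^e\,\mathsf K+{\rm diag}\Big(r\Delta'-\frac{\ell^2\Delta}\Lambda,\ L+\frac{4Q^2\Delta}{r^2\Lambda}\Big),
\end{align}
where
\[
W^e=\frac\Delta{\Lambda^2}\Big(\ell^2+\frac{3M}r\Big)+\frac1\Lambda\Big(\frac{\ell^2}2+\frac Mr\Big).
\]
These are the coupled potentials of \cite{III,Moncrief,Chandra}, up to the sign convention for the electromagnetic variable. The constant rotation used in \cite{III} decouples them into four scalar fields.

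For $l=1$ and $l_*=0$, the constraint $C_\parallel=0$ gives $r^2p=-2Q\lambda$ and $r^2w=2Q\mu$, while $\psi=g=0$. The formulas above remain valid with $\ell=0$ and the first components deleted. They include the even dipole potential of a charged black hole, which \cite{III} evaluates only for $Q=0$.

\section{Conclusion}

We have constructed the exact reduced Hamiltonian of Einstein--Maxwell theory near any smooth solution on a shell or an asymptotically flat exterior region. Its variables are canonical, it couples different radii only through finitely many ODEs, and its perturbation series converges. The second order Hamiltonian of \cite{III} is its quadratic term on one particular background. Rotating and dynamical black holes are covered by the same construction.

The result has limits. It uses a different gauge from \cite{III}, and says nothing about convergence in the GP gauge. It describes a neighbourhood of each background, whose size we have not estimated, and it does not show that the evolution stays in that neighbourhood. Attainability of the gauge is proved only on shells. We have determined the admissible $l_*$ explicitly only for Reissner--Nordstr\"om, and we do not claim that $H_2$ decouples for rotating backgrounds. Finally, the analysis is classical. It supplies canonical variables and interaction terms for a Fock quantisation, but does not carry one out.

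\end{document}
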